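\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathcal B}
\newcommand{\XX}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\ev}{\mathrm e}
\newcommand{\od}{\mathrm o}
\newcommand{\hi}{\mathrm h}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}

\title{Hopf bifurcations in the planar Navier--Stokes equations\\
without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arioli and Koch proved, using a computer, that a particular steady force produces
a Hopf bifurcation in the Navier--Stokes equations on a square with Navier boundary
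conditions. We obtain every conclusion of their theorem by a short argument that can
be checked by hand, but for different forces. One has curl $\sin x\sin 3y$. The others
have two Fourier modes and can be tuned to the critical viscosity and frequency in
their theorem, to all stated digits. Their own force is not covered.
\end{abstract}

\section{Introduction and main result}

We study an incompressible fluid in the square $\Omega=(0,\pi)^2$, driven by a smooth
force $f=f(x,y)$. In the scaling of \cite{AK}, its velocity $u$ and pressure $p$ satisfy
\begin{equation}\label{NS}
\alpha\partial_tu-\Delta u+\gamma(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,
\end{equation}
together with the Navier boundary conditions
\begin{equation}\label{BC}
u_1=\partial_xu_2=0\ \text{ for }x\in\{0,\pi\},\qquad
u_2=\partial_yu_1=0\ \text{ for }y\in\{0,\pi\}.
\end{equation}
The viscosity is $\gamma^{-1/2}$. Time ranges over $\T=\R/2\pi\mathbb Z$, and the
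frequency $\alpha$ is one of the unknowns. The force matters only through
$\curl f=\partial_xf_2-\partial_yf_1$.

Let us say that $f$ has a \emph{Hopf bifurcation at $(\gamma_0,\alpha_0)$} if the
following three statements hold.
\begin{enumerate}
\item[(H1)] For $\gamma$ in an open interval $I\ni\gamma_0$ there are stationary
solutions $u_\gamma$ of \eqref{NS}--\eqref{BC}, real analytic in
$(\gamma,x,y)\in I\times\Omega$.
\item[(H2)] There are an open interval $J$ centered at $0$, real analytic functions
$\gamma(s),\alpha(s)$ on $J$ with $\gamma(0)=\gamma_0$ and $\alpha(0)=\alpha_0$, and
$\R^2$-valued fields $u_{s,\ev},u_{s,\od}$, real analytic in
$(s,t,x,y)\in J\times\T\times\Omega$, with this property: whenever $\beta\in\C$ and
$s=\beta^2\in J$, the field $u_{s,\ev}+\beta u_{s,\od}$ solves \eqref{NS}--\eqref{BC}
with parameters $\gamma(s),\alpha(s)$.
\item[(H3)] For all $t$, we have $u_{0,\ev}(t,\cdot,\cdot)=u_{\gamma_0}$ and
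$\partial_tu_{0,\od}(t,\cdot,\cdot)\neq0$.
\end{enumerate}
The main theorem of Arioli and Koch \cite{AK} asserts (H1)--(H3) with
\begin{equation}\label{digits}
\gamma_0=83.1733117\ldots,\qquad \alpha_0=4.66592275\ldots,
\end{equation}
for the force given by
\begin{equation}\label{AKforce}
\curl f=5\sin x\sin2y-13\sin3x\sin2y.
\end{equation}
Their proof validates an approximation with more than $10^4$ Fourier coefficients, and
it checks operator bounds for each temporal frequency up to $305$. Our result is the
following.

\begin{theorem}\label{main}
\textup{(a)} Let $\curl f=\sin x\sin3y$. Then $f$ has a Hopf bifurcation at some
$(\gamma_0,\alpha_0)\in(0,\infty)^2$, from the stationary solution
$u_\gamma=\frac1{100}(3\sin x\cos3y,\,-\cos x\sin3y)$. This solution is spectrally
stable for $0<\gamma<\gamma_0$ and unstable for all $\gamma>\gamma_0$.

\textup{(b)} For every $\gamma_0>0$, and every $\alpha_0>0$ outside a fixed countable set,
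there are $c>0$, $\tau\in[0,1)$ and an integer $m\ge1$ such that the force with
\begin{equation}\label{force}
\curl f=c\,(\sin mx\sin3my-\tau\sin3mx\sin my)
\end{equation}
has a Hopf bifurcation at $(\gamma_0,\alpha_0)$. In particular, \textup{(H1)--(H3)}
hold with constants as in \eqref{digits} for a force of the form \eqref{force}.
\end{theorem}

This falls short of a new proof of the theorem in \cite{AK} in one respect:
\emph{we do not treat the force \eqref{AKforce}}. Our method needs a stationary vorticity
that is an eigenfunction of the Laplacian, and \eqref{AKforce} does not provide one. For
that force, \cite{AK} remains the only proof known to us. In part (a) the force is
explicit but $\gamma_0,\alpha_0$ are not computed. In part (b) these constants are
prescribed, and the force is found by the intermediate value theorem. The domain, the
boundary conditions and the conclusions are those of \cite{AK}, and no result of that
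paper is used.

Abstract bifurcation theorems \cite{Hopf,JS,CR} reduce the problem to four spectral
conditions: existence of imaginary eigenvalues, simplicity, nonresonance and
transversality. For parallel flows of Kolmogorov type, these have been studied with
continued fractions \cite{CP96,CP99,CGSW}, a method that goes back to \cite{MS}. For
recent work on shear flows near walls see \cite{BGI,LWZ}. Computer-assisted proofs of
periodic orbits and of chaos are given in \cite{BBLV,Cad}.

The work closest to ours is that of Chen \cite{Chen}, on square arrays of vortices with
the boundary conditions \eqref{BC}. He uses the identity \eqref{identity} below, for real
$\gamma$, and a parity symmetry like the one in Section \ref{sec:last}, and he proves
transversality within a symmetry class by a direct estimate. The critical eigenvalue is
found numerically there, and its simplicity in the full space is assumed.

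Our proof rests on the indefinite form ``enstrophy minus a multiple of energy'' from
Arnold's stability theory \cite{Arn}. Its negative directions are commonly used to count
unstable modes of the Euler equations; see \cite{LZ,CCDV}. We use it to open a spectral
gap, much as in the cone condition for inertial manifolds \cite{MPS}. The gap isolates two
eigenvalues in each of two symmetry classes, at every viscosity, including complex ones.
The Schwarz lemma then shows that their sum increases with $\gamma$, which gives
transversality without any estimate. We have not seen this step elsewhere. Instability
follows from a test function with three Fourier modes. That step is related in spirit to
Lin's criterion \cite{Lin}, which also involves the functions constant on streamlines.

Section 2 sets up the equation for the vorticity. In Section 3 we isolate the relevant
eigenvalues and deduce Theorem \ref{main} from Lemmas \ref{nozero}, \ref{noreal} and
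\ref{unstable}. These lemmas are proved in Section 4.

\section{The vorticity equation}

Write $e_{jk}=\sin jx\sin ky$. Let $H$ be the complex space $L^2(\Omega)$, with an inner
product that is linear in its second argument and makes the $e_{jk}$, $j,k\ge1$,
orthonormal. The Dirichlet operator $\Lambda=-\Delta$ has the eigenvalues
$\Lambda_{jk}=j^2+k^2$. The bracket $\{a,b\}=\partial_xa\,\partial_yb-\partial_ya\,\partial_xb$
satisfies
\begin{equation}\label{product}
4\{e_{JK},e_{jk}\}=(Jk-Kj)(e_{j+J,k+K}-e_{j-J,k-K})+(Jk+Kj)(e_{j-J,k+K}-e_{j+J,k-K}),
\end{equation}
where $e_{jk}$ is odd in each index.

If $\omega$ is a sine series with exponentially decaying coefficients, then
$u=(\partial_y,-\partial_x)\Lambda^{-1}\omega$ is divergence free, has curl $\omega$, and
satisfies \eqref{BC}. As $\Omega$ is simply connected, $u$ solves \eqref{NS} for some
pressure if and only if
\begin{equation}\label{vort}
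\alpha\partial_t\omega+\Lambda\omega=\gamma\{\Lambda^{-1}\omega,\omega\}+\curl f.
\end{equation}
Suppose that $\curl f$ is a sine polynomial. Then for $b>0$ and integers $m\ge1$, the field
$b\,u(t,mx,my)$ is again a solution, after the substitution
\begin{equation}\label{scaling}
\alpha\to m^2\alpha,\qquad \gamma\to m\gamma/b,\qquad \curl f\to bm^3(\curl f)(mx,my).
\end{equation}
So it suffices to consider
\begin{equation}\label{normal}
\curl f=100\,\Psi,\qquad \Psi=4(e_{13}-\tau e_{31}),\qquad 0\le\tau\le1.
\end{equation}
Since $\Lambda\Psi=10\Psi$, the function $10\Psi$ solves \eqref{vort} for every $\gamma$.
This gives (H1). Substituting $\omega=10\Psi+\phi$, we obtain
\begin{equation}\label{pert}
\alpha\partial_t\phi=L\phi+\gamma\{\Lambda^{-1}\phi,\phi\},\qquad L=-\Lambda+\gamma SM,
\end{equation}
where
\[
S=\{\Psi,\cdot\,\},\qquad M=1-10\Lambda^{-1}.
\]
The domain of $L$ is that of $\Lambda$. Spectral stability means that all eigenvalues of
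$L$ have negative real part, and instability means that one has positive real part.

The operator $S$ differentiates along a smooth divergence-free field. Hence it is
skew-symmetric on $H_0^1(\Omega)$, and $\|S\phi\|\le C\|\Lambda^{1/2}\phi\|$.
Let $P$ be the reflection $(P\phi)(x,y)=\phi(y,x)$. It reverses the sign of the bracket, so
\begin{equation}\label{AB}
S=A-\tau B,\qquad A=4\{e_{13},\cdot\,\},\qquad B=4\{e_{31},\cdot\,\}=-PAP.
\end{equation}

Let $H^+$ and $H^-$ be the closed spans of the $e_{jk}$ with $j+k$ even and odd,
respectively. By \eqref{product}, both are invariant under $L$. We call $e_{jk}$ a
\emph{low mode} if $\Lambda_{jk}<10$ and a \emph{high mode} if $\Lambda_{jk}>10$.
The reason for the choice \eqref{normal} is that each space has just two low modes:
\[
e_{11},\,e_{22}\in H^+\quad(\Lambda_{jk}=2,\,8),\qquad\quad
e_{12},\,e_{21}\in H^-\quad(\Lambda_{jk}=5,\,5).
\]
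The eigenvalues $M_{jk}=1-10/\Lambda_{jk}$ of $M$ are negative on the low modes and
positive on the high modes. They vanish only on $e_{13},e_{31}\in H^+$.

\section{The principal eigenvalues}

We begin by allowing complex $\gamma$ with $\Re\gamma>0$. Define the half-plane
\[
R_\gamma=\{\lambda\in\C:\ \Re\big((\lambda+9)/\gamma\big)>0\}.
\]
For $\gamma>0$, this is the set $\Re\lambda>-9$.

\begin{proposition}\label{two}
On each of the spaces $H^\pm$, the operator $L$ has exactly two eigenvalues in $R_\gamma$,
counted with algebraic multiplicity. Their sum $T^\pm$ and product $\delta^\pm$ are
holomorphic in $\gamma$. For $\gamma>0$ they are real, and real analytic in
$(\gamma,\tau)$. As $\gamma\downarrow0$, we have $T^\pm\to-10$, $\delta^+\to16$ and
$\delta^-\to25$.
\end{proposition}

We call these the \emph{principal} eigenvalues. For $\gamma>0$, each pair is either real or
complex conjugate, and every eigenvalue with $\Re\lambda\ge0$ is principal.

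\begin{proof}
Let $L\phi=\lambda\phi$ with $\phi\ne0$. Take the inner product with $M\phi$ and divide by
$\gamma$. Since $\langle M\phi,SM\phi\rangle$ is imaginary,
\begin{equation}\label{identity}
\sum_{j,k}M_{jk}\,\Re\Big(\frac{\lambda+\Lambda_{jk}}{\gamma}\Big)\,|\phi_{jk}|^2=0.
\end{equation}
If $\lambda\in\partial R_\gamma$, this reads $\sum M_{jk}(\Lambda_{jk}-9)|\phi_{jk}|^2=0$.
But $M_{jk}(\Lambda_{jk}-9)>0$ unless $M_{jk}=0$. So $M\phi=0$ and $\lambda=-10$, which is
not on $\partial R_\gamma$. Thus no eigenvalue lies on $\partial R_\gamma$.

As $\lambda\to\infty$ in $\overline{R_\gamma}$, the argument of $\lambda$ stays away from
$\pm\pi$, so $\|SM(\lambda+\Lambda)^{-1}\|=O(|\lambda|^{-1/2})$. Hence $L$ has compact
resolvent. Now replace $\gamma$ by $r\gamma$ in $L$, with $0\le r\le1$, and note that
$R_{r\gamma}=R_\gamma$ for $r>0$. If $D$ is a large disk, then for all these $r$ the part of
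the spectrum in $\overline{R_\gamma}$ lies in $R_\gamma\cap D$. The Riesz projection for the
boundary of $R_\gamma\cap D$ is continuous in $r$, so its rank is constant. At $r=0$ its
range is spanned by the two low modes. This gives the count and the limits.

Finally, $L$ is a polynomial in $(\gamma,\tau)$ with a fixed domain. So the Riesz projection
for a fixed contour is locally holomorphic in these parameters, as are the trace and the
determinant of $L$ on its range \cite[Ch.~VII]{Kato}. They are real for $\gamma>0$ because
$L$ is then a real operator.
\end{proof}

\begin{proposition}\label{mono}
Fix $\tau$, and let $T$ be $T^+$ or $T^-$. Either $T\equiv-10$, or $\partial_\gamma T>0$
for all $\gamma>0$. In particular, $T$ has at most one zero in $(0,\infty)$, and
$\partial_\gamma T>0$ at such a zero.
\end{proposition}

\begin{proof}
By the definition of $R_\gamma$, the holomorphic function $g(\gamma)=(T(\gamma)+18)/\gamma$
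maps the right half-plane into itself. The Schwarz--Pick lemma gives
$|g'(\gamma)|\le\Re g(\gamma)/\Re\gamma$. Equality at one point makes $g$ an automorphism,
which is determined by its value and derivative at that point. For $\gamma>0$, we get
$\partial_\gamma T=g+\gamma g'\ge0$. If equality holds at $\gamma_1>0$, then
$g(\gamma)=\gamma_1g(\gamma_1)/\gamma$, and $T$ is constant.
\end{proof}

The next proposition is the usual Hopf theorem. We include a proof because (H2) requires
joint analyticity. The method is that of \cite{Hopf,JS,CR}; the use of a weighted Fourier
norm and of the splitting into even and odd frequencies follows \cite{AK}.

\begin{proposition}\label{hopf}
Fix $\tau$ and a sign $\epsilon\in\{+,-\}$. Suppose that $T^\epsilon=0$ and
$\delta^\epsilon=\alpha_0^2$ at $\gamma=\gamma_0$, where $\gamma_0,\alpha_0>0$. Suppose also
that, at $\gamma=\gamma_0$, no number $in\alpha_0$ with $n$ an even integer is an eigenvalue
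of $L$ on $H^+$. Then the force \eqref{normal} has a Hopf bifurcation at
$(\gamma_0,\alpha_0)$.
\end{proposition}

\begin{proof}
Let $\BB$ be the space of real-valued functions $\phi=\sum_{n\in\mathbb Z}e^{int}\phi_n$, with
$\phi_n\in H^+$ for even $n$ and $\phi_n\in H^\epsilon$ for odd $n$, that have a finite norm
\[
\sum_{n,j,k}|(\phi_n)_{jk}|\,2^{|n|+j+k}.
\]
Define $\XX\subset\BB$ by inserting the additional weight $|n|+\Lambda_{jk}$. By
\eqref{product}, the bracket respects the parity conditions, and
$\|\{a,b\}\|_\BB\le\|\Lambda^{1/2}a\|_\BB\|\Lambda^{1/2}b\|_\BB$. The map
$\Lambda^{1/2}:\XX\to\BB$ is compact, and $\alpha_0\partial_t+\Lambda:\XX\to\BB$ is an
isomorphism. So $\LL=\alpha_0\partial_t-L|_{\gamma=\gamma_0}$ is a Fredholm operator of index
zero from $\XX$ to $\BB$.

The only imaginary eigenvalues on $H^\epsilon$ are the simple eigenvalues $\pm i\alpha_0$.
Let $v$ be an eigenvector for $i\alpha_0$, and let $\Pi$ be the corresponding spectral
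projection in $H^\epsilon$. By assumption, $\ker\LL$ is contained in the real plane
$N=\{ze^{it}v+\bar ze^{-it}\bar v:z\in\C\}$. Define $\ell:\BB\to\C$ by
$\Pi\phi_1=\ell(\phi)v$. This map is bounded and real-linear, it is onto because sine
polynomials are dense in $H^\epsilon$, and $\ell\circ\LL=0$. So the range of $\LL$ has
codimension at least two. Since the index is zero, we conclude that $\ker\LL=N\subset\XX$,
and that the range of $\LL$ is $\ker\ell$.

Setting $\phi=\beta a$ in \eqref{pert} leads to the system
\begin{equation}\label{system}
(\alpha\partial_t-L)a-\beta\gamma\{\Lambda^{-1}a,a\}=0,\qquad \ell(a)=1,
\end{equation}
for $(a,\alpha,\gamma)\in\XX\times\R^2$. At $\beta=0$ it has the solution
$(a_0,\alpha_0,\gamma_0)$, where $a_0=e^{it}v+e^{-it}\bar v$. The derivative at this point is
\[
(\dot a,\dot\alpha,\dot\gamma)\mapsto
\big(\LL\dot a+\dot\alpha\,\partial_ta_0-\dot\gamma\,SMa_0,\ \ell(\dot a)\big).
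\]
Applying $\ell$ to the first component gives $i\dot\alpha-\dot\gamma\lambda'$, where
$\lambda'$ is the $\gamma$-derivative of the eigenvalue that passes through $i\alpha_0$. By
Proposition \ref{mono}, $\Re\lambda'=\frac12\partial_\gamma T^\epsilon>0$. So
$(\dot\alpha,\dot\gamma)\mapsto i\dot\alpha-\dot\gamma\lambda'$ is a bijection from $\R^2$ to
$\C$. The map $\ell:N\to\C$ is a bijection as well. Hence the derivative is an isomorphism
onto $\BB\times\C$. The implicit function theorem yields a locally unique solution
$(a,\alpha,\gamma)$ of \eqref{system}, analytic in $\beta$ near $0$.

The substitution $(\beta,a(t))\mapsto(-\beta,-a(t+\pi))$ preserves \eqref{system} and fixes
$(0,a_0)$. Split $a=a_\ev+a_\od$ into its even and odd frequencies $n$. By uniqueness,
$\alpha$, $\gamma$, $a_\od$ and $\beta a_\ev$ are even in $\beta$. Thus they are convergent
power series in $s=\beta^2$ with real coefficients (in $\R$ or $\XX$). Let $u_{s,\ev}$ and
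$u_{s,\od}$ be the velocities with vorticities $10\Psi+\beta a_\ev$ and $a_\od$. They are
jointly analytic, since the norm of $\XX$ controls the supremum on a complex neighborhood of
$\T^3$. Equation \eqref{system} is an identity between power series in $\beta$, so it also
holds for small complex $\beta$. This proves (H2). At $s=0$ the two vorticities are $10\Psi$
and $a_0$. Since $v$ and $\bar v$ are linearly independent, $\partial_ta_0(t)\neq0$ for every
$t$, and (H3) follows.
\end{proof}

It remains to locate the principal eigenvalues. From here on $\gamma>0$. The following three
lemmas are proved in Section 4.

\begin{lemma}\label{nozero}
For all $\gamma>0$ and $\tau\in[0,1]$, we have $\delta^+(\gamma,\tau)>0$ and
$\delta^-(\gamma,0)>0$.
\end{lemma}

\begin{lemma}\label{noreal}
There is $G>0$ such that, for $\gamma\ge G$ and $\tau\in[0,1]$, the operator $L$ on $H^-$ has
no eigenvalue in the real interval $(-9,0]$.
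\end{lemma}

\begin{lemma}\label{unstable}
For sufficiently large $\gamma$, we have $T^-(\gamma,0)>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Take $\tau=0$. By Lemma \ref{unstable}, $T^-$ has a positive zero. Let $\gamma_0$ be the
smallest positive zero of $T^+T^-$. For $\gamma<\gamma_0$ we have $T^\pm<0<\delta^\pm$, by
Lemma \ref{nozero}, so all eigenvalues have negative real part. For $\gamma>\gamma_0$, one of
the traces is positive by Proposition \ref{mono}, so there is an unstable eigenvalue.

If $T^+(\gamma_0)=0$, let $\epsilon=+$ and $\alpha_0^2=\delta^+(\gamma_0)$. The only imaginary
eigenvalues on $H^+$ are then $\pm i\alpha_0$. Otherwise let $\epsilon=-$ and
$\alpha_0^2=\delta^-(\gamma_0)$. In that case $T^+<0<\delta^+$, and there is no imaginary
eigenvalue on $H^+$. Either way, Proposition \ref{hopf} applies. Now use \eqref{scaling} with
$m=1$ and $b=1/400$.

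(b) At $\tau=1$, the operator $L$ commutes with $P$, by \eqref{AB}. The two eigenspaces of $P$
in $H^-$ each contain one of the functions $e_{12}\pm e_{21}$. The count in the proof of
Proposition \ref{two} shows that each carries exactly one principal eigenvalue, which must be
real. By Lemma \ref{noreal}, both are positive at $\gamma=G$. Thus $T^-(G,1)>0$.

Let $\tau_0$ be the largest zero of $T^-(G,\cdot)$ in $[0,1]$, or $\tau_0=0$ if there is none.
For $\tau\in[\tau_0,1]$, the function $T^-(\cdot,\tau)$ has a unique zero $\gamma_*(\tau)$, and
it lies in $(0,G]$. By Proposition \ref{mono} and the implicit function theorem, $\gamma_*$ is
real analytic on $[\tau_0,1]$, endpoints included. So are the functions
\[
d^\pm(\tau)=\delta^\pm(\gamma_*(\tau),\tau).
\]
Along this curve, the principal eigenvalues on $H^-$ are $\pm\sqrt{-d^-(\tau)}$. They are real
at $\tau=1$, so $d^-(1)\le0$. On the other hand, $d^-(\tau_0)>0$. For $\tau_0=0$ this is Lemma
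\ref{nozero}. For $\tau_0>0$ we have $\gamma_*(\tau_0)=G$, and $d^-(\tau_0)\le0$ would
contradict Lemma \ref{noreal}. Hence $d^-$ takes every value in $(0,d^-(\tau_0)]$ on the
interval $[\tau_0,1)$.

Call $\tau$ \emph{resonant} if $d^+(\tau)=n^2d^-(\tau)$ for some integer $n$. The analytic
function $d^+-n^2d^-$ is positive at $\tau=1$, by Lemma \ref{nozero}, so it has finitely many
zeros. Thus the resonant values form a countable set. Suppose that $\tau$ is not resonant and
$d^-(\tau)=\alpha_*^2$ with $\alpha_*>0$. If $in\alpha_*$ were an eigenvalue on $H^+$, we would
have $d^+(\tau)=n^2\alpha_*^2$. So Proposition \ref{hopf} gives a Hopf bifurcation at
$(\gamma_*(\tau),\alpha_*)$.

Exclude the countably many numbers $m^2\sqrt{d^-(\tau)}$ with $m\ge1$ an integer, $\tau$
resonant and $d^-(\tau)>0$. Given any other $\alpha_0>0$, choose $m$ with
$\alpha_0^2/m^4\le d^-(\tau_0)$, and then $\tau$ with $d^-(\tau)=\alpha_0^2/m^4$. This $\tau$ is
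not resonant. The scaling \eqref{scaling} with $b=m\gamma_*(\tau)/\gamma_0$ moves the
bifurcation to $(\gamma_0,\alpha_0)$ and gives a force of the form \eqref{force}. The last
claim follows because the digits in \eqref{digits} specify an interval of values of $\alpha_0$.
\end{proof}

\section{Remaining estimates}

\subsection{An inequality for eigenvectors}

Let $L\phi=\lambda\phi$ with $\phi\neq0$ and $-9<\Re\lambda\le0$, and put $\chi=M\phi$. Then
$\chi\ne0$, since $\lambda\neq-10$. The affine function
$r\mapsto\sum M_{jk}(r+\Lambda_{jk})|\phi_{jk}|^2$ is positive at $r=-9$, and it vanishes at
$r=\Re\lambda$ by \eqref{identity}. So it is nonpositive at $r=0$. In terms of $\chi$,
\begin{equation}\label{cone}
\sum_{\Lambda_{jk}\ne10}D_{jk}|\chi_{jk}|^2\le0,\qquad
D_{jk}=\frac{\Lambda_{jk}}{M_{jk}}=\frac{\Lambda_{jk}^2}{\Lambda_{jk}-10}.
\end{equation}
On the low modes, $D_{11}=-\frac12$, $D_{22}=-32$ and $D_{12}=D_{21}=-5$. On the high modes,
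$D_{jk}\ge40$, because $(\Lambda_{jk}-20)^2\ge0$. We write $\chi^\hi$ for the high-mode part of
$\chi$. By \eqref{cone}, the low-mode part of $\chi$ is not zero.

On $H^-$ a little more is true. The function $z^2/(z-10)$ decreases on $(10,20]$ and increases
on $[20,\infty)$, and the high modes in $H^-$ have $\Lambda_{jk}=13,17,25,29,\dots$. So there
$D_{jk}\ge\min(\frac{289}7,\frac{125}3)=\frac{289}7$. For $\phi\in H^-$ we will use the notation
and normalization
\[
p=\chi_{12},\qquad q=\chi_{21},\qquad |p|^2+|q|^2=1.
\]
Since $M$ is invertible on $H^-$, we then have
\begin{equation}\label{odd}
M^{-1}(\lambda+\Lambda)\chi=\gamma S\chi,\qquad
\sum_{\text{high}}D_{jk}|\chi_{jk}|^2\le5,\qquad \|\chi^\hi\|^2\le\frac{35}{289}.
\end{equation}

\subsection{Proof of Lemma \ref{nozero}}

The determinants are positive for small $\gamma$, so it is enough to exclude the eigenvalue $0$.
Suppose that $\Lambda\phi=\gamma S\chi$, with $\phi\neq0$ real. Let $w_1,w_2$ be the two low
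modes of the space under consideration. Denote their weights $D_{jk}$ by $-d_1,-d_2$, and set
$z_i=\langle w_i,\chi\rangle$. By \eqref{cone},
\[
E:=d_1z_1^2+d_2z_2^2>0,\qquad 40\|\chi^\hi\|^2\le E.
\]
Write $Sw_1=\mu w_2+h_1$ and $Sw_2=-\mu w_1+h_2$, with $h_1,h_2$ orthogonal to the low modes.
We will see that $h_1\perp h_2$ in both cases. As $S$ is skew, the low-mode components of the
equation are
\[
d_1z_1=\gamma\big(\mu z_2+\langle h_1,\chi^\hi\rangle\big),\qquad
d_2z_2=\gamma\big(-\mu z_1+\langle h_2,\chi^\hi\rangle\big).
\]
Multiply the first by $d_2z_2$ and the second by $d_1z_1$, and subtract. This gives
$\mu E=\langle d_1z_1h_2-d_2z_2h_1,\chi^\hi\rangle$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{test0}
40\mu^2\le\max\big(d_2\|h_1\|^2,\ d_1\|h_2\|^2\big).
\end{equation}

On $H^+$ we have $d_1=\frac12$ and $d_2=32$, and \eqref{product} and \eqref{AB} give
\begin{align*}
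Se_{11}&=4(1+\tau)e_{22}-2e_{24}-2\tau e_{42},\\
Se_{22}&=-4(1+\tau)e_{11}+(1+\tau P)(8e_{31}+8e_{15}-4e_{35}).
\end{align*}
So $\|h_1\|^2=4(1+\tau^2)$ and $\|h_2\|^2=144(1+\tau^2)$. Then \eqref{test0} reads
$640(1+\tau)^2\le128(1+\tau^2)$, which is false.

On $H^-$, with $\tau=0$, we have $d_1=d_2=5$ and
\begin{equation}\label{Alow}
Ae_{12}=5e_{21}-e_{25},\qquad Ae_{21}=-5e_{12}+7e_{14}+7e_{32}-5e_{34}.
\end{equation}
Now \eqref{test0} reads $1000\le5\cdot123$, which is false as well. \qed

\subsection{Proof of Lemma \ref{noreal}}

We test the equation against $U=6e_{12}+5e_{14}+e_{16}$. By \eqref{product},
\begin{align*}
AU&=-5e_{21}-9e_{23}-6e_{25}+5e_{27}+3e_{29},\\
BU&=30e_{21}+13e_{23}-48e_{25}-19e_{27}-42e_{41}-35e_{43}+36e_{45}+17e_{47}.
\end{align*}
The high-mode parts have squared norms $151$ and $7408$. With $\kappa^2=7408/900$, their norms
are at most $5\kappa$ and $30\kappa$. Since $S=A-\tau B$ and $SP=P(\tau A-B)$, it follows that
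\begin{align*}
SU&=-(5+30\tau)(e_{21}+r_\ev), & \|r_\ev\|&\le\kappa,\\
SPU&=-(30+5\tau)(e_{12}+r_\od), & \|r_\od\|&\le\kappa.
\end{align*}
Here $r_\ev$ consists of high modes with even $j$, and $r_\od$ of high modes with odd $j$.

Suppose that $\lambda\in(-9,0]$ is an eigenvalue on $H^-$. For $V=U$ or $V=PU$, \eqref{odd} gives
\[
\langle SV,\chi\rangle=-\gamma^{-1}\langle M^{-1}(\lambda+\Lambda)V,\chi\rangle=O(\gamma^{-1}),
\]
uniformly in $\lambda$ and $\tau$. Therefore
\[
|q|\le|\langle r_\ev,\chi^\hi\rangle|+O(\gamma^{-1}),\qquad
|p|\le|\langle r_\od,\chi^\hi\rangle|+O(\gamma^{-1}).
\]
As $r_\ev\perp r_\od$, we obtain $1\le\kappa\|\chi^\hi\|+O(\gamma^{-1})$. But
\[
\kappa^2\|\chi^\hi\|^2\le\frac{7408\cdot35}{900\cdot289}=\frac{259280}{260100}<1.
\]
So $\gamma$ is bounded by a constant that does not depend on $\tau$. \qed

\subsection{Proof of Lemma \ref{unstable}}\label{sec:last}

Here $S=A$. Suppose that $\gamma\ge G$ and $T^-(\gamma,0)\le0$. Then some principal eigenvalue
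$\lambda$ on $H^-$ has $\Re\lambda\le0$, and it is not real, by Lemma \ref{noreal}. We show that
this is impossible for large $\gamma$.

Let $Y_\ev$ and $Y_\od$ be the sums of $|\chi_{jk}|^2/M_{jk}$ over the high modes with even and
odd $j$, respectively. Let $Y=\frac{17}7|\chi_{14}|^2$ be the contribution of $e_{14}$ to $Y_\od$.
Since high modes have $\Lambda_{jk}\ge13$, and $\Lambda_{14}=17$, \eqref{odd} implies
\begin{equation}\label{Ybounds}
13(Y_\ev+Y_\od)\le5,\qquad 17Y+13Y_\ev\le5.
\end{equation}
The involution $Ze_{jk}=(-1)^je_{jk}$ anticommutes with $A$, so $\langle Z\chi,A\chi\rangle$ is
real. Pair the equation in \eqref{odd} with $Z\chi$ and take imaginary parts. Since $\lambda$ is
not real and $M_{12}=M_{21}=-1$, we find
\begin{equation}\label{balance}
Y_\ev-Y_\od=|q|^2-|p|^2.
\end{equation}
Together with \eqref{Ybounds}, this yields $|q|^2\ge\frac4{13}$. Because
$\frac{35}{289}<\frac49\cdot\frac4{13}$, we also get $\|\chi^\hi\|\le\frac23|q|$.

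By \eqref{Alow} and the formula $Ae_{14}=-7e_{21}+e_{27}$, the $e_{12}$ and $e_{14}$ components
of the equation in \eqref{odd} are
\[
(\lambda+5)\,p=\gamma\,(5q-\chi_{25}),\qquad
\tfrac{17}7(\lambda+17)\,\chi_{14}=\gamma\,(7q-\chi_{27}).
\]
Here $\frac{13}3|q|\le|5q-\chi_{25}|\le\frac{17}3|q|$ and $|7q-\chi_{27}|\ge\frac{19}3|q|$. The
first equation gives $|\lambda+5|\ge2\gamma$. Comparing the two equations gives
\[
Y\ge\frac7{17}\Big(\frac{19}{17}\Big)^2\,\Big|\frac{\lambda+5}{\lambda+17}\Big|^2\,|p|^2 .
\]
The numerical factor is $\frac{2527}{4913}>\frac12$, and $|\lambda|\to\infty$ as
$\gamma\to\infty$. So $Y\ge\frac12|p|^2$ for large $\gamma$. By \eqref{balance},
$Y_\ev\ge Y+|q|^2-|p|^2$. Inserting this into \eqref{Ybounds}, we arrive at
\[
5\ \ge\ 30Y+13|q|^2-13|p|^2\ \ge\ 2|p|^2+13|q|^2\ =\ 2+11|q|^2\ \ge\ \frac{70}{13},
\]
a contradiction. \qed

\end{document}
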